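\documentclass[aps,pre,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ginzburg-Landau Free Energy Models for Deformed Crystals from Density
Functional Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ginzburg-Landau free energy of a classical crystal is derived from density
functional theory with the lattice allowed to deform. The strains and rotations
may be finite and the unit cell is arbitrary. Provided that the direct
correlation functions decay rapidly, the gradient expansion is obtained to all
orders with a bound on the remainder. This settles the problem of elastic
relaxation left open by Lutsko (Physica A 366, 229, 2006). The second-order terms
are given explicitly. They include a three-body contribution that is missing from
the earlier formula and that can survive even on a rigid lattice. The
parameterization of the density is then eliminated: under a stability condition
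on the bulk crystal, the minimum of the free energy at prescribed local Bragg
amplitudes is proved to have a gradient expansion as well, with a square-gradient
term that is lower by an explicit amount.
\end{abstract}

\maketitle

\section{Introduction}

In classical Density Functional Theory (DFT) a crystal is described by a density
that varies strongly within every unit cell\cite{Evans}. Interfaces and nuclei
involve many cells, and for these it is useful to replace the density by a few
slowly varying order parameters. Haymet and Oxtoby did so for a functional
truncated at second order about the liquid\cite{HO}, an approach later used to
derive phase field models\cite{PS}. L\"{o}wen, Beier and Wagner obtained a
Ginzburg-Landau functional for planar interfaces whose coefficients are
properties of the bulk solid\cite{LBW}, and Lutsko extended it to arbitrary
geometries\cite{Lutsko}. That derivation stops at second order in the gradients,
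assumes a parameterized density on a simple Bravais lattice, and holds the lattice
fixed. Its author singled out the last restriction, which excludes elastic
relaxation, as an open problem.

Elasticity has since been treated along separate lines. Building on the work of
Szamel and Ernst\cite{SE}, Walz and Fuchs expressed the linear elastic response in
terms of the direct correlation function (dcf) of the crystal\cite{WF}, which has
now been computed for hard spheres\cite{Lin}. The closest work is that of
Haussmann\cite{Haussmann}, who minimized the free energy at fixed coarse-grained
fields and obtained nonlinear elasticity, including the non-affine relaxation of
the density. This is a local theory in the strain, and so corresponds to the
zeroth order of the expansion sought here. Amplitude expansions do contain both
order parameters and strain gradients\cite{APFC,GE}, but are developed for phase
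field crystal functionals with a few Fourier modes. Rigorous error bounds are
known for the local density approximation\cite{JLM}, which concerns densities
without structure on the scale of the lattice.

The present paper has three aims. The first is to derive the Ginzburg-Landau model
for a general functional and a finite, slowly varying deformation, to all orders
and with a controlled error. The second is to give its second-order terms in
closed form. In doing so it is found that the formula of ref.\cite{Lutsko} is
incomplete even for a fixed lattice. The third is to prove that a model of the
same form describes the constrained minimum of the functional itself, and not only
its value on a family of trial densities. The tools are borrowed from other
fields. Averaging over the phase of a modulated pattern is due to
Whitham\cite{Whitham,CN}, higher-order continuum limits of deformed lattices were
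studied by Blanc, Le Bris and Lions\cite{BLL}, and the use of correctors to
compute strain-gradient energies is familiar from homogenization and from the
mechanics of slender bodies\cite{SC,LA}.

Section II states the assumptions made about the functional and recalls the result
for a fixed lattice. The model for a deformed crystal is derived in Section III,
and the parameterization is removed in Section IV. The scope and the limitations
of the results are discussed in the last Section.

\section{Density Functional Theory}

Consider a one-component system in $D$ dimensions. Energies are measured in units
of $k_BT$ and the thermal wavelength is set to one. The derivatives of the
intrinsic free energy $F[\rho]$ are denoted
\begin{equation}
C_m(r_1,\dots,r_m;[\rho])=\frac{\delta^mF}{\delta\rho(r_1)\cdots\delta\rho(r_m)} .
\end{equation}
Thus $C_1=\ln\rho-c_1$, and for $m\ge2$ the kernel $C_m$ is $-c_m$ plus an ideal
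contact term, where $c_m$ is the $m$-body dcf. At chemical potential $\mu$ and in
an external field $\phi$, the equilibrium density solves
\begin{equation}
C_1(r;[\rho])=\mu-\phi(r). \label{EL}
\end{equation}

The densities considered belong to the convex set $\mathcal{C}$ of continuous
functions on $\mathbb{R}^D$ that satisfy
\begin{equation}
0<\rho_{\min}\le\rho\le\rho_{\max},\qquad w_0*\rho\le\eta_{\max}.
\end{equation}
Here $w_0\geq0$ is an integrable weight of compact support. It serves to keep the
local packing fraction of hard particles below one and can otherwise be set to
zero. A density is called \emph{interior} if these inequalities hold with a
uniform margin.

It is assumed throughout that the $C_m$ are symmetric and translationally
covariant, that $C_{m+1}$ is the derivative of $C_m$ along every segment in
$\mathcal{C}$, and that for each $m\ge1$
\begin{equation}
\left|C_{m+1}(0,s_1,\dots,s_m;[\rho])\right|\le\nu_m(s_1,\dots,s_m)
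\qquad\text{for all }\rho\in\mathcal{C}, \label{decay}
\end{equation}
where $\nu_m$ is a positive measure with finite moments of all orders. Delta
functions are therefore allowed. The condition holds whenever
\begin{equation}
F_{ex}[\rho]=\int dr\;\Phi\big(w_1*\rho,\dots,w_p*\rho\big), \label{WDA}
\end{equation}
with $\Phi$ smooth on the closure of the range of its arguments and with weights
that are signed measures having finite absolute moments. Indeed, writing
$|w|=\sum_l|w_l|$, the dcf $c_{m+1}$ is bounded by a constant times
$\int dx\,|w|(x)\prod_j|w|(x-s_j)$. This covers mean-field and
Ramakrishnan-Yussouff\cite{RY} functionals with rapidly decaying kernels, as well
as fundamental measure theory\cite{Rosenfeld}.

Let $\rho$ be periodic in a box $V$, whose volume is also written $V$. Choose a
uniform reference density $\rho_0\in\mathcal{C}$, with free energy $f_{\rm ref}$
per unit volume, and put $\rho_\lambda=\rho_0+\lambda(\rho-\rho_0)$. Integration
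along this path gives the free energy per box as
\begin{equation}
F[\rho]=\int_Vdr\;f[\rho(r+\cdot)],\qquad
f[\rho]=f_{\rm ref}+\big(\rho(0)-\rho_0\big)\int_0^1d\lambda\;C_1(0;[\rho_\lambda]).
\label{local}
\end{equation}
The derivatives of $f$ obey bounds like eq.(\ref{decay}). The first two will be
written $f'(s)$ and $f''(s,t)$. The second is
\begin{equation}
f''(s,t)=\int_0^1d\lambda\left\{\lambda\,\delta(s)C_2(0,t;[\rho_\lambda])
+\lambda\,\delta(t)C_2(0,s;[\rho_\lambda])
+\lambda^2\big(\rho(0)-\rho_0\big)C_3(0,s,t;[\rho_\lambda])\right\},
\label{fpp}
\end{equation}
and it follows that
\begin{equation}
\int dx\;f''(r_1-x,r_2-x;[\rho(x+\cdot)])
=\int_0^1d\lambda\,\frac{d}{d\lambda}\left\{\lambda^2C_2(r_1,r_2;[\rho_\lambda])\right\}
=C_2(r_1,r_2;[\rho]). \label{sumrule}
\end{equation}

\subsection{Gradient expansion on a fixed lattice}

Let $\rho(r;\Gamma)$ be a family of bulk densities on one and the same Bravais
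lattice, with free energy $f_0(\Gamma)$ per unit volume. According to
ref.\cite{Lutsko}, when the parameters $\Gamma_a$ vary slowly the free energy is,
to second order and apart from boundary terms,
\begin{gather}
F\simeq\int dr\left[f_0(\Gamma)+\tfrac12K^{ab}_{ij}(\Gamma)\,
\partial_i\Gamma_a\,\partial_j\Gamma_b\right], \label{old}\\
K^{ab}_{ij}=\frac{1}{2V}\int dr_1dr_2\;r_{12i}\,r_{12j}\,c_2(r_1,r_2)
\frac{\partial\rho(r_1;\Gamma)}{\partial\Gamma_a}
\frac{\partial\rho(r_2;\Gamma)}{\partial\Gamma_b}. \notag
\end{gather}
Repeated indices are summed. The derivation expands a local free energy density in
each Wigner-Seitz cell, replaces the cell integral of $f''$ by the two-body dcf and
converts the sum over cells to an integral.

Three points should be noted. First, an expansion about a fixed lattice cannot
accommodate a finite strain, since the displacement then grows to many lattice
spacings. Second, eq.(\ref{sumrule}) allows $f''$ to be replaced by $C_2$ only when
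it multiplies a weight that depends on the difference $s-t$, and not all of the
weights that occur are of this kind. Third, even if $\rho(r;\Gamma)$ is the optimal
profile in the bulk, it need not remain so in the presence of gradients.

\section{Ginzburg-Landau model for a deformed crystal}

The deformation is described by a smooth map $\theta(X)$ of $\mathbb{R}^D$, with
gradient $k_{ai}=\partial\theta_a/\partial X_i$ and $\det k>0$. Periodic boundary
conditions are imposed by choosing a cell $B$, with edges $B_1,\dots,B_D$, such that
$\theta(X+B_a)=\theta(X)+e_a$, where $e_a$ is the $a$th unit vector. The order
parameters $\Gamma(X)$ are smooth and periodic in $B$. The physical box is $V=NB$
for an integer $N$, and the small parameter is $\epsilon=1/N$. The lattice
coordinates of the point $r$ are
\begin{equation}
y(r)=\epsilon^{-1}\theta(\epsilon r).
\end{equation}
The lattice sites are the points at which $y$ is an integer vector, and the local
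primitive vectors are the columns of $k^{-1}$. The matrix $k$ is not assumed to be
close to a constant.

Write $z=(k,\Gamma)$ and let $P(y;z)$ be a smooth function with period one in each
$y_a$. The bulk crystal with parameters $z$ and phase $y$ has density
\begin{equation}
p_y(s)=P(y+ks;z),
\end{equation}
which is assumed to be interior for $z$ in a neighborhood of the range of $z(X)$.
An example is the sum of Gaussians
$P=\eta(\alpha/\pi)^{D/2}\sum_n\exp(-\alpha|k^{-1}(y-n)|^2)$ with
$\Gamma=(\eta,\alpha)$, but no symmetry is required and the cell may contain any
number of atoms. The density of the deformed crystal is
\begin{equation}
\rho^{(0)}(r)=U(\epsilon r,y(r)),\qquad U(X,y)=P(y;z(X)). \label{ansatz}
\end{equation}
Angular brackets will denote the average over $y\in[0,1]^D$, and an overbar the
average over $X\in B$.

The first result is that \emph{for every $M$, as $\epsilon\to0$,}
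\begin{equation}
\frac1VF[\rho^{(0)}]=\sum_{n=0}^M\epsilon^n\,\overline{f_n}+O(\epsilon^{M+1}),
\label{main}
\end{equation}
\emph{where $f_n$ is a polynomial in the derivatives of $k$ and $\Gamma$, with $n$
derivatives in each term, whose coefficients are properties of the bulk crystal at
the local value of $z$.} Here and below, the constants in the error terms depend on
the fields only through the compact set in which $z$ lies and bounds on finitely
many of its derivatives.

To display the first terms, define
\begin{equation}
A^s(v)=v_i\frac{\partial U}{\partial X_i}(X,y+ks),\qquad
Q^s(v,v')=v_iv'_j\frac{\partial^2\theta_a}{\partial X_i\partial X_j}
\frac{\partial U}{\partial y_a}(X,y+ks), \label{AQ}
\end{equation}
where the derivatives of $U$ are taken before its argument is shifted. Let $c_m$ be
evaluated for the density $p_y$, and $c_m^\lambda$ for
$\rho_0+\lambda(p_y-\rho_0)$. Then $f_0(z)=\langle f[p_y]\rangle$ is the bulk free
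energy per unit volume and, up to total derivatives,
\begin{align}
f_1&=-\int_0^1\lambda\,d\lambda\left\langle(P-\rho_0)\int ds\;c_2^\lambda(0,s)
\left[A^s(s)+\tfrac12Q^s(s,s)\right]\right\rangle, \label{f1}\\
f_2&=\left\langle\int ds\;c_2(0,s)\left[\tfrac14A^0(s)A^s(s)
+\tfrac16A^0(s)Q^s(s,s)-\tfrac1{48}Q^0(s,s)Q^s(s,s)\right]\right\rangle+f_J,
\label{f2}\\
f_J&=-\int_0^1\lambda^2d\lambda\left\langle(P-\rho_0)\int ds\,dt\;
c_3^\lambda(0,s,t)\,J(s,t)\right\rangle. \label{fJ}
\end{align}
In terms of the linear forms $Q_v=Q(\cdot,v)$ and the bracket
$[T,\tilde T]=T^s(s)\tilde T^t(t)-T^s(t)\tilde T^t(s)$, the last kernel is
\begin{equation}
J=\tfrac14[A,A]+\tfrac16[A,Q_{2t-s}]
+\tfrac1{48}\big(5[Q_s,Q_t]+[Q_t,Q_s]-2[Q_s,Q_s]-2[Q_t,Q_t]\big). \label{J}
\end{equation}
For constant $k$ one has $Q=0$, and the first term of eq.(\ref{f2}) is the gradient
term of eq.(\ref{old}). The deformation brings in the third and fourth moments of
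the two-body dcf. The term $f_J$ has no counterpart in eq.(\ref{old}).

The idea of the derivation is to treat the phase $y$ as an independent variable.
The expansion is then made about the locally deformed crystal, and the sum over
cells becomes an average over $y$.

\subsection{Initial gradient expansion}

For $\tau\ge0$ define
\begin{equation}
\rho^\tau(s)=U\Big(X+\tau s,\;y+\int_0^1d\xi\;k(X+\xi\tau s)\,s\Big),\qquad
W(\tau,X,y)=f[\rho^\tau]. \label{W}
\end{equation}
At $\tau=0$ this density is $p_y$. At $\tau=\epsilon$, $X=\epsilon r$ and $y=y(r)$ it
is exactly $\rho^{(0)}(r+s)$, so that
\begin{equation}
F[\rho^{(0)}]=\int_Vdr\;W(\epsilon,\epsilon r,y(r)). \label{exact}
\end{equation}

On any ball of fixed radius, wherever it is centered, $\rho^\tau$ differs from one
of the bulk densities by $O(\tau)$. It therefore lies in $\mathcal{C}$ for small
$\tau$. Each derivative of $\rho^\tau(s)$ with respect to $(\tau,X,y)$ is bounded by
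a polynomial in $|s|$, and by eq.(\ref{decay}) polynomials are integrable against
all derivatives of $f$. Taylor's formula on the segment joining two such densities
then justifies the chain rule to any order. Hence $W$ is smooth, with derivatives
bounded uniformly down to $\tau=0$. It is also periodic in $X$ and in $y$. Put
\begin{equation}
f_n=\frac1{n!}\left\langle\partial_\tau^nW(0,X,y)\right\rangle. \label{fn}
\end{equation}
Every $\tau$-derivative in eq.(\ref{W}) produces one derivative of $z$, so $f_n$ has
the stated form.

\subsection{Resummation}

The map $\theta$ is a local diffeomorphism from the periodic cell $B$ to the unit
torus, and it maps one period lattice onto the other. It is therefore invertible,
and $Y=\theta(X)$ can be used as a coordinate. Any smooth periodic function
$\Psi(X,y)$ has a Fourier series in $(Y,y)$ whose coefficients $\Psi_{m,g}$ decay
faster than any power of $|m|+|g|$. At $X=\epsilon r$ and $y=y(r)$ one has
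$Y=\epsilon y$, so that
\begin{equation}
\Psi(\epsilon r,y(r))=\sum_{m,g\in\mathbb{Z}^D}\Psi_{m,g}\,
e^{2\pi i(g+\epsilon m)\cdot y(r)}. \label{fourier}
\end{equation}
Apply this to $\Psi=W/\det k$ and use $dr=dy/\det k$. Only the terms with $m=-Ng$
survive integration over $y\in[0,N]^D$. Those with $g\ne0$ have $|m|\ge N$, and
their sum is $O(\epsilon^\infty)$, meaning smaller than any power of $\epsilon$. The
remaining term gives
\begin{equation}
\frac1V\int_Vdr\;W(\epsilon,\epsilon r,y(r))
=\overline{\langle W(\epsilon,X,y)\rangle}+O(\epsilon^\infty). \label{resum}
\end{equation}
Taylor's theorem in $\epsilon$ now proves eq.(\ref{main}). The same argument shows
that a rigid shift of the phase changes $F/V$ by $O(\epsilon^\infty)$, so there is no
pinning to the lattice at any order.

If $F$ is invariant under inversion and $P$ is even in $y$, replacing $s$ by $-s$ in
eq.(\ref{W}) gives $W(-\tau,X,-y)=W(\tau,X,y)$. All odd $f_n$ then vanish, and the
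error of the second-order model is $O(\epsilon^4)$. Similarly, if $F$ is
rotationally invariant and $P$ depends on $k$ only through $kk^T$, every $f_n$ is
invariant under finite rotations.

\subsection{Second-order terms}

Let $\nabla_s=s\cdot\partial_X$ and $\mathcal{Q}_s=(\nabla_s^2\theta)\cdot\partial_y$.
Then $\rho^\tau=p_y+\tau u_1+\tau^2u_2+\cdots$ with
\begin{align}
u_1&=\left(\nabla_s+\tfrac12\mathcal{Q}_s\right)U, \notag\\
u_2&=\left(\tfrac12\nabla_s^2+\tfrac12\mathcal{Q}_s\nabla_s+\tfrac18\mathcal{Q}_s^2
+\tfrac16(\nabla_s^3\theta)\cdot\partial_y\right)U \notag\\
&=(\nabla_s+\mathcal{Q}_s)\left(\tfrac12\nabla_s+\tfrac16\mathcal{Q}_s\right)U
-\mathcal{Q}_s\left(\tfrac16\nabla_s+\tfrac1{24}\mathcal{Q}_s\right)U, \label{u12}
\end{align}
all evaluated at $(X,y+ks)$. By eq.(\ref{fn}),
\begin{equation}
f_1=\Big\langle\int f'u_1\Big\rangle,\qquad
f_2=\Big\langle\int f'u_2+\tfrac12\iint f''u_1u_1\Big\rangle .
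\end{equation}
Since $u_1$ vanishes at $s=0$, eq.(\ref{f1}) follows at once from eq.(\ref{local}).

The term in $u_2$ is treated by two integrations by parts. Let $T(s)$ be a polynomial
in $s$ whose coefficients are smooth periodic functions evaluated at $(X,y+ks)$. The
$X$-divergence of $\langle\int ds\,f'(s)\,s_iT(s)\rangle$ has zero mean over $B$. The
derivative acts on $T$ and on the density $p_y$ at which $f'$ is evaluated, in both
cases including the $k$ in the shifted argument. Hence, up to a total derivative,
\begin{equation}
\Big\langle\int f'(s)\,(\nabla_s+\mathcal{Q}_s)T(s)\Big\rangle
\simeq-\Big\langle\iint f''(s,t)\,T(s)\left[A^t(s)+Q^t(s,t)\right]\Big\rangle .
\end{equation}
In the same way, the vanishing of the average of a $y$-derivative gives
\begin{equation}
\Big\langle\int f'(s)\,\mathcal{Q}_sT(s)\Big\rangle
=-\Big\langle\iint f''(s,t)\,T(s)\,Q^t(s,s)\Big\rangle .
\end{equation}
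Using these with the last line of eq.(\ref{u12}) yields
$f_2\simeq\langle\iint f''I\rangle$, where
\begin{align}
I={}&\tfrac12\left[A^s(s)+\tfrac12Q^s(s,s)\right]\left[A^t(t)+\tfrac12Q^t(t,t)\right]
-\left[\tfrac12A^s(s)+\tfrac16Q^s(s,s)\right]\left[A^t(s)+Q^t(s,t)\right] \notag\\
&+\left[\tfrac16A^s(s)+\tfrac1{24}Q^s(s,s)\right]Q^t(s,s).
\end{align}
Because $f''$ is symmetric, $s$ and $t$ may be exchanged in any term. Symmetrize the
terms in $AA$ and $QQ$, and arrange the mixed terms so that $A$ is evaluated at $s$.
With $d=t-s$, the three groups are
\begin{align}
&\tfrac12A^s(s)A^t(t)-\tfrac14A^s(s)A^t(s)-\tfrac14A^s(t)A^t(t)
=-\tfrac14A^s(d)A^t(d)+\tfrac14[A,A], \notag\\
&A^s(s)\left(\tfrac12Q^t_{tt}-\tfrac12Q^t_{st}+\tfrac16Q^t_{ss}\right)
-\tfrac16A^s(t)Q^t_{tt}
=-\tfrac16A^s(d)Q^t_{dd}+\tfrac16[A,Q_{2t-s}], \label{groups}\\
&\tfrac1{48}\left(Q^s_{ss}Q^t_{ss}-4Q^s_{ss}Q^t_{st}+6Q^s_{ss}Q^t_{tt}
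-4Q^s_{st}Q^t_{tt}+Q^s_{tt}Q^t_{tt}\right) \notag\\
&\qquad=\tfrac1{48}Q^s_{dd}Q^t_{dd}
+\tfrac1{48}\big(5[Q_s,Q_t]+[Q_t,Q_s]-2[Q_s,Q_s]-2[Q_t,Q_t]\big), \notag
\end{align}
where $Q_{vv'}$ abbreviates $Q(v,v')$. Each equality is checked by expanding its
right-hand side.

In the first term on the right of each identity the polynomial weight depends only
on $d$. After the shift $y\to y-ks$ inside the average, the integral over $s$ at
fixed $d$ is that of eq.(\ref{sumrule}) and gives $C_2(0,d;[p_y])$. The contact term
drops out because the weights vanish at $d=0$, leaving the two-body part of
eq.(\ref{f2}). The brackets add up to $J$. They vanish at $s=0$ and at $t=0$, so only
the last term of eq.(\ref{fpp}) contributes, and this gives eq.(\ref{fJ}).

For an external field $\phi(\epsilon r)$ the grand potential density of the
second-order model is
$\mathcal{L}=f_0+\epsilon f_1+\epsilon^2f_2+(\phi-\mu)\langle P\rangle$. The
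variational equations for $\Gamma$ are now accompanied by those for $\theta$,
\begin{equation}
\partial_i\left(\frac{\partial\mathcal{L}}{\partial k_{ai}}
-\partial_j\frac{\partial\mathcal{L}}{\partial(\partial_jk_{ai})}\right)=0,
\label{mech}
\end{equation}
which determine the elastic relaxation. For a planar profile only the column of $k$
along the normal can vary, and eq.(\ref{mech}) can be integrated once. The spacing
and shear of the lattice planes then enter as $D$ further order parameters, subject
to a constant conjugate force and with gradient coefficients given by eq.(\ref{f2}).

\subsection{The three-body term}

The term $f_J$ is zero if $c_3=0$. It is also zero wherever the gradients of all the
components of $z$ are parallel, since every bracket then vanishes. On a rigid lattice
it has the form $\Xi^{ab}_{ij}(\Gamma)\partial_i\Gamma_a\partial_j\Gamma_b$ with $\Xi$
antisymmetric in both pairs of indices. For one order parameter this vanishes, and
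for two it is a total derivative, because every two-form on an open subset of the
plane is exact. Equation (\ref{old}) is therefore correct for planar and spherical
profiles on a rigid lattice, and for models with at most two order parameters.

It fails in general, as the following example shows. Take $D=2$ and the isotropic
functional
\begin{equation}
F_{ex}=\frac\zeta6\int dr\,(w*\rho)^3,\qquad\widehat w(q)=e^{-\sigma^2q^2/2}.
\end{equation}
Let the lattice be rigid and triangular. Its shortest reciprocal vectors are
$\pm G_j$, of length $G$, with $G_1+G_2+G_3=0$ and $G_a=2\pi k^Te_a$ for $a=1,2$. The
density is taken to be of the Haymet-Oxtoby form
\begin{equation}
\rho(r)=\rho_0+2\sum_{j=1}^3\Gamma_j(\epsilon r)\cos(G_j\cdot r),
\end{equation}
with real amplitudes small enough for it to be interior. This is a centrosymmetric
family on a simple Bravais lattice, as assumed in ref.\cite{Lutsko}. The three-body
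dcf does not depend on the density, and its Fourier transform in $(s,t)$ is
$-\zeta\exp[-\sigma^2(q^2+q'^2+q\cdot q')]$. Differentiating this gives
\begin{equation}
\int ds\,dt\;c_3(0,s,t)(s_it_j-s_jt_i)\,e^{i(q\cdot s+q'\cdot t)}
=3\zeta\sigma^4(q_iq'_j-q_jq'_i)\,e^{-\sigma^2(q^2+q'^2+q\cdot q')}.
\end{equation}
The average over $y$ in eq.(\ref{fJ}) selects the twelve ordered triples that are
permutations of $\pm(G_1,G_2,G_3)$. Write
$\{\Gamma_1,\Gamma_2\}=\partial_1\Gamma_1\partial_2\Gamma_2
-\partial_2\Gamma_1\partial_1\Gamma_2$. Both $G_1\times G_2$ and
$\overline{\Gamma_3\{\Gamma_1,\Gamma_2\}}$ are totally antisymmetric in the three
labels, the latter by integration by parts. The twelve triples thus contribute
equally, each with the factor $-1/12$ coming from eqs.(\ref{fJ}) and (\ref{J}), and
\begin{equation}
\overline{f_J}=-3\zeta\sigma^4e^{-3\sigma^2G^2/2}\,(G_1\times G_2)\;
\overline{\Gamma_3\{\Gamma_1,\Gamma_2\}}.
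\end{equation}
For $\Gamma_1=a\sin2\pi\theta_1$, $\Gamma_2=a\sin2\pi\theta_2$ and
$\Gamma_3=a\cos2\pi\theta_1\cos2\pi\theta_2$, to each of which a constant may be added,
this is
\begin{equation}
\overline{f_J}=-\tfrac9{16}\,\zeta\,\sigma^4G^4a^3e^{-3\sigma^2G^2/2}\ne0 .
\end{equation}
Equation (\ref{old}) is thus in error at order $\epsilon^2$, the same order as its
own gradient term.

\section{Relaxation of the density profile}

So far the density has been restricted to the form (\ref{ansatz}). Ideally the order
parameters should be defined for an arbitrary density, and the free energy should be
minimized over everything else. To this end, let $\Sigma=-\Sigma$ be a bounded open
subset of $\mathbb{R}^D$ that contains the origin and has no integer point on its
boundary, and let $S=\Sigma\cap\mathbb{Z}^D$. The order parameters are the Bragg
amplitudes $\Gamma_g=\Gamma_{-g}^*$ for $g\in S$. A density periodic in $V$ is said to
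have these amplitudes on the lattice $\theta$ if
\begin{equation}
\int_Vdr\;e^{-2\pi iq\cdot y(r)}\Big[\rho(r)-\sum_{g\in S}\Gamma_g(\epsilon r)
e^{2\pi ig\cdot y(r)}\Big]=0\qquad\text{for all }q\in\Sigma\cap\epsilon\mathbb{Z}^D.
\label{constraint}
\end{equation}
The condition with $q=0$ fixes the number of particles. A similar cutoff is used for
the coarse-grained density in ref.\cite{Haussmann}.

Two properties of the bulk crystal are needed, for $z$ in a neighborhood of the range
of $z(X)$.

(a) \emph{Stationarity.} The smooth interior profile $P(y;z)$ has Fourier coefficients
$\Gamma_g$ for $g\in S$, and $h_0(y)=C_1(0;[p_y])$ has no Fourier components outside
$S$.

(b) \emph{Stability.} There are $\gamma>0$ and a compact set
$\Sigma_0=-\Sigma_0\subset\Sigma$ such that $\iint C_2[p_y]\,u\,u\ge\gamma\|u\|^2$ for
every square-integrable $u$ whose Fourier transform vanishes on $2\pi k^T\Sigma_0$.

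The norm is that of $L^2$. Note that the crystal need be neither in equilibrium nor
stable against changes of the order parameters, so the states met in passing from
solid to liquid are allowed. Define
\begin{equation}
F_\Sigma[\theta,\Gamma]=\inf\left\{F[\rho]:\ \rho\in\mathcal{C}\text{ satisfies
eq.(\ref{constraint}) and }\sup|\rho-\rho^{(0)}|\le\Delta\right\}. \label{FSigma}
\end{equation}
Let $\Pi$ project periodic functions of $y$ onto the modes outside $S$, and put
\begin{equation}
(Ha)(y)=\int ds\;C_2(0,s;[p_y])\,a(y+ks),\qquad L=\Pi H\Pi,\qquad
b=-\Pi\int ds\;c_2(0,s)\left[A^s(s)+\tfrac12Q^s(s,s)\right]. \label{Lb}
\end{equation}

The second result is that \emph{under (a) and (b), for any sufficiently small
$\Delta>0$ independent of $\epsilon$ and for every $M$,}
\begin{equation}
\frac1VF_\Sigma[\theta,\Gamma]=\sum_{n=0}^M\epsilon^n\,\overline{\tilde f_n}
+O(\epsilon^{M+1}), \label{relaxed}
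\end{equation}
\emph{where the $\tilde f_n$ are local polynomials of the same type as the $f_n$, which
depend on $\Sigma$ only through $S$, and}
\begin{equation}
\tilde f_0=f_0,\qquad\tilde f_1=f_1,\qquad
\tilde f_2=f_2-\tfrac12\left\langle b\,L^{-1}b\right\rangle. \label{schur}
\end{equation}
\emph{If (b) holds with $p_y$ replaced by any $\rho\in\mathcal{C}$, one may take
$\Delta=\infty$, so that $F_\Sigma$ is the global constrained minimum.}

This stronger form of (b) can always be arranged for the usual models by retaining
enough amplitudes. For eq.(\ref{WDA}),
$|\iint c_2uu|\le\text{const}\sum_l\|w_l*u\|^2$ uniformly on $\mathcal{C}$. Suppose the
transforms of the weights tend to zero at infinity, as they do in three-dimensional
fundamental measure theory. If $\Sigma_0$ is a large enough ball, the bound is then at
most $\|u\|^2/2\rho_{\max}$ for the functions in (b). The ideal term is at least
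$\|u\|^2/\rho_{\max}$, so that $\gamma=1/2\rho_{\max}$ will do. The same is true of
mean-field theory with an integrable potential. If, in addition, the weights or the
potential are smooth and rapidly decaying, then $\Pi h_0$ is a smooth function of $P$
and $k$ in every Sobolev space of high order. Its derivative is $L$, which is shown
below to be invertible. The implicit function theorem then supplies the family (a)
near any smooth interior periodic solution of eq.(\ref{EL}) with $\phi=0$, liquid or
crystalline.

The proof consists of the construction of a density that is stationary to high order,
followed by a convexity estimate which shows that no other density is appreciably
better.

\subsection{Corrected density}

The operator $H$ is symmetric, and it is bounded by the total mass $\nu$ of $\nu_1$.
Let $a$ be a real trigonometric polynomial with no modes in $S$, and let $\chi$ be a
real, rapidly decaying function whose transform has compact support. For small $\xi$,
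condition (b) applies to $u(s)=\chi(\xi s)a(y+ks)$. Multiplying by $\xi^D$ and letting
$\xi\to0$ gives $\langle aHa\rangle\ge\gamma\langle a^2\rangle$. Thus $L\ge\gamma$ on
the range of $\Pi$.

The inverse of $L$ preserves smoothness. Translations in $y$ commute with $\Pi$, and by
eq.(\ref{decay}) a $y$-derivative of $Ha$ is $H\partial_ya$ plus a bounded operator of
the same type acting on $a$. Taking difference quotients and using $L\ge\gamma$
therefore bounds, by induction, each Sobolev norm of $a$ by the same norm of $La$. A
derivative with respect to $z$ can also act on the $k$ in $a(y+ks)$, which costs one
$y$-derivative. Since these are all controlled, the same argument shows that $a$ is
smooth in $(y,z)$ whenever $La$ is.

Now replace $U$ in eq.(\ref{W}) by
\begin{equation}
U^*=U+\sum_{n=1}^M\tau^nU_n(X,y),\qquad\Pi U_n=U_n,
\end{equation}
and put $h(\tau,X,y)=C_1(0;[\rho^\tau])$. This is smooth for the same reason as $W$. Its
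value at $\tau=0$ is $h_0$, and $\Pi h_0=0$ by (a). The coefficient of $\tau^n$ is
$HU_n+b_n$, where $b_n$ involves only $U,U_1,\dots,U_{n-1}$, and eq.(\ref{u12}) shows
that $\Pi b_1=b$. Choose successively
\begin{equation}
U_n=-L^{-1}\Pi b_n .
\end{equation}
By induction, $U_n$ is a polynomial with $n$ derivatives of $z$ in each term and with
coefficients smooth in $(y,z)$. The density $\rho^*(r)=U^*(\epsilon r,y(r))$, taken at
$\tau=\epsilon$, then satisfies
\begin{equation}
C_1(r;[\rho^*])=\sum_{g\in S}h_g(\epsilon r)\,e^{2\pi ig\cdot y(r)}+O(\epsilon^{M+1})
\label{residual}
\end{equation}
uniformly in $r$. The $h_g$ are the Fourier coefficients of $h$, expanded to order $M$
in $\epsilon$.

It remains to compare this with the constraint. The integer points lie at a positive
distance from the boundary of $\Sigma$. So, in eq.(\ref{fourier}), $g$ and
$g+\epsilon m$ can lie on opposite sides of that boundary only if $|m|$ is at least a
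constant times $N$, and the sum of all such terms is uniformly $O(\epsilon^\infty)$.
This has two consequences. First, take
$\Psi=(U^*-\sum_S\Gamma_ge^{2\pi ig\cdot y})/\det k$, which has no modes $g$ in $S$.
Subtracting from $\rho^*$ the terms with $g+\epsilon m\in\Sigma$, multiplied by
$\det k$, gives a real density $\rho^\sharp=\rho^*+O(\epsilon^\infty)$ that obeys
eq.(\ref{constraint}) exactly. Second, the sum in eq.(\ref{residual}) is, up to
$O(\epsilon^\infty)$, a combination of the exponentials that appear in
eq.(\ref{constraint}). If $\rho$ is any density obeying the constraint, then
$u=\rho-\rho^\sharp$ is orthogonal to these exponentials, and therefore
\begin{equation}
\left|\int_Vdr\;C_1(r;[\rho^\sharp])\,u(r)\right|
\le O(\epsilon^{M+1})\,V^{1/2}\,\|u\|_V , \label{first}
\end{equation}
where $\|u\|_V$ is the $L^2$ norm in the box.

\subsection{Lower bound}

It will now be shown that, for $\Delta$ and $\epsilon$ small,
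\begin{equation}
\int_Vdr\int dr'\;C_2(r,r';[\rho])\,u(r)u(r')\ge\frac\gamma4\|u\|_V^2 \label{convex}
\end{equation}
for every periodic $\rho\in\mathcal{C}$ within $\Delta$ of $\rho^{(0)}$ and every
periodic $u$ orthogonal to the exponentials in eq.(\ref{constraint}).

Consider first the bulk crystal. Split an arbitrary square-integrable $u$ into the part
$u_\parallel$ with wavevectors in $2\pi k^T\Sigma_0$ and the remainder $u_\perp$. By (b),
\begin{equation}
\iint C_2[p_y]\,u\,u\ge\gamma\|u_\perp\|^2-2\nu\|u_\perp\|\|u_\parallel\|
-\nu\|u_\parallel\|^2
\ge\frac\gamma2\|u\|^2-\Big(\frac\gamma2+\frac{2\nu^2}\gamma+\nu\Big)\|u_\parallel\|^2 .
\end{equation}
Let $\omega(y)=\int dq\,\widehat\omega(q)e^{2\pi iq\cdot y}$, where $\widehat\omega\ge0$
is smooth, even and compactly supported in $\Sigma$. If $\widehat\omega$ is chosen large
enough on $\Sigma_0$, Parseval's identity gives, for all $u$,
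\begin{equation}
\iint dr\,dr'\left\{C_2(r,r';[p_y])+\omega\big(k(r-r')\big)\right\}u(r)u(r')
\ge\frac\gamma2\|u\|^2 . \label{penalty}
\end{equation}

For the deformed crystal introduce the kernel
\begin{equation}
E(r,r')=C_2(r,r';[\rho])+\omega\big(y(r)-y(r')\big).
\end{equation}
Its second term annihilates the functions $u$ in eq.(\ref{convex}), since $u/\det k$,
regarded as a function of $y$, has no Fourier components in $\Sigma$. It is therefore
enough to bound $E$ from below, and this can be done by the standard localization
method\cite{IMS}. Take a smooth $\chi$ supported in a ball of radius $R\ge1$, with
$\int\chi^2=1$ and $\int|\nabla\chi|^2=O(R^{-2})$, and put $\chi_x(r)=\chi(r-x)$. Then
\begin{equation}
1-\int dx\,\chi_x(r)\chi_x(r')=\frac12\int dx\,\big(\chi_x(r)-\chi_x(r')\big)^2
=O(R^{-2})\,|r-r'|^2 .
\end{equation}
Because $|y(r)-y(r')|\ge\text{const}\,|r-r'|$, the kernel $|E|$ is bounded by a fixed
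measure in $r-r'$ with finite second moment. Hence
\begin{equation}
\int_Vdr\int dr'\,E\,u\,u\ \ge\ \int_Vdx\iint E\,(\chi_xu)(\chi_xu)
-O(R^{-2})\|u\|_V^2 . \label{IMS}
\end{equation}

For each $x$, compare $E$ with the kernel in eq.(\ref{penalty}) for the bulk crystal that
has parameters $z(\epsilon x)$ and phase $y(x)$ at the point $x$. The two densities differ
at $r$ by at most $\Delta+O(\epsilon)(1+|r-x|)^2$. Integrating $C_3$ along the segment
between them and using eq.(\ref{decay}), the two kernels $C_2$ differ, as quadratic forms
on the support of $\chi_x$, by $O(\Delta+\epsilon R^2)$. On that support the arguments of
$\omega$ differ by $O(\epsilon R^2)$, so the remaining terms differ as forms by
$O(\epsilon R^{D+2})$. Since $\int_Vdx\,\|\chi_xu\|^2=\|u\|_V^2$, the right-hand side of
eq.(\ref{IMS}) is at least
\begin{equation}
\Big[\frac\gamma2-O\big(R^{-2}+\Delta+\epsilon R^{D+2}\big)\Big]\|u\|_V^2 .
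\end{equation}
Fixing $R$ large, and then taking $\Delta$ and $\epsilon$ small, proves eq.(\ref{convex}).
If (b) holds for every density in $\mathcal{C}$, then so does eq.(\ref{penalty}). The
comparison of the densities is then unnecessary and $\Delta$ plays no role.

The set in eq.(\ref{FSigma}) is convex and, for small $\epsilon$, contains $\rho^\sharp$.
Taylor's formula along the segment from $\rho^\sharp$ to any other member, together with
eqs.(\ref{first}) and (\ref{convex}), gives
\begin{equation}
F[\rho]-F[\rho^\sharp]\ge\frac\gamma8\|u\|_V^2-O(\epsilon^{M+1})V^{1/2}\|u\|_V
\ge-O(\epsilon^{2M+2})\,V .
\end{equation}
It follows that
\begin{equation}
F_\Sigma=F[\rho^*]+O(\epsilon^{2M+2})\,V. \label{twosided}
\end{equation}
It also follows that any density in the set which does at least as well as $\rho^\sharp$
differs from $\rho^*$ by $O(\epsilon^{M+1})$ in the root mean square.

\subsection{Continuum limit}

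The derivation of eq.(\ref{main}) applies equally to $U^*$. It defines the $\tilde f_n$
through eq.(\ref{fn}), and with eq.(\ref{twosided}) it proves eq.(\ref{relaxed}). To find
the first terms take $M=1$, expand $F[\rho^*]$ about $\rho^{(0)}$ and apply
eq.(\ref{resum}) to each term:
\begin{equation}
\frac{F[\rho^*]-F[\rho^{(0)}]}V=\epsilon\,\overline{\langle h_0U_1\rangle}
+\epsilon^2\,\overline{\langle b\,U_1\rangle+\tfrac12\langle U_1LU_1\rangle}
+O(\epsilon^3).
\end{equation}
The first average vanishes by (a), and substituting $U_1=-L^{-1}b$ gives eq.(\ref{schur}).

Since $L$ is positive, even the optimal bulk profile overestimates the gradient energy
unless $b=0$. For a liquid-vapor interface, where $P$ does not depend on $y$, one does have
$b=0$ and the van der Waals coefficient is unchanged. This is not so for a crystal. In
mean-field theory with pair potential $v$ and on a rigid lattice, the coefficient of $b$ at
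the reciprocal vector $G=2\pi k^Tg$, with $g\notin S$, is
$-i\nabla\widehat v(G)\cdot\nabla P_g$. The correction is therefore nonzero as soon as one
unconstrained harmonic $P_g$ varies along $\nabla\widehat v(G)\neq0$.

Finally, the relaxed model reproduces the microscopic equation (\ref{EL}). Let
$\mathcal{F}_M=\int_BdX\sum_{n\le M}\epsilon^n\tilde f_n$. Under a smooth variation
$\delta\Gamma$, the modes of $U^*$ in $S$ change by $\delta\Gamma_g$. By
eqs.(\ref{residual}) and (\ref{resum}), the first variation of $F[\rho^*]/V$ is then
$\overline{\sum_Sh_g^*\,\delta\Gamma_g}+O(\epsilon^{M+1})$. The expansion of $F[\rho^*]$
may be differentiated term by term, because $W$ is also smooth in the parameter of the
variation. Comparing powers of $\epsilon$ gives
\begin{equation}
\frac{\delta\mathcal{F}_M}{\delta\Gamma_g}=h_g^* .
\end{equation}
Suppose now that fields $\theta$ and $\Gamma$, which may depend on $\epsilon$ but satisfy
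the above assumptions and derivative bounds uniformly, solve the Ginzburg-Landau equations
$\delta\mathcal{F}_M/\delta\Gamma_g=(\mu-\phi)\delta_{g0}$. Then eq.(\ref{residual}) becomes
\begin{equation}
C_1(r;[\rho^*])=\mu-\phi(\epsilon r)+O(\epsilon^{M+1}), \label{pointwise}
\end{equation}
so the reconstructed density satisfies the full DFT equation to this accuracy at every
point of every unit cell.

\section{Conclusions}

The free energy of a crystal with slowly varying order parameters and a slowly varying
finite deformation has been shown to have a local gradient expansion to all orders,
eq.(\ref{main}). The lattice parameter, the shape of the cell and its orientation can thus
be included among the order parameters, and their relaxation is governed by
eq.(\ref{mech}). As in refs.\cite{LBW,Lutsko}, all of the coefficients are computed in bulk
systems. For planar interfaces the second-order terms require only the second, third and
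fourth moments of the two-body dcf of the solid.

The earlier formula, eq.(\ref{old}), is modified in two ways even when the lattice is
rigid. A three-body term must be added when three or more order parameters vary in
different directions. In addition, the density within each cell responds to the gradients,
which lowers the square-gradient term as in eq.(\ref{schur}). With both corrections, the
model is the asymptotic expansion of a constrained minimum of the underlying functional,
and its solutions satisfy the microscopic equation to any prescribed order.

Several limitations should be kept in mind. The decay condition, eq.(\ref{decay}), has been
verified for the standard model functionals, but for the exact functional in the
crystalline phase it is an assumption. The expansion is asymptotic, and the error bounds do
not guarantee its accuracy for an interface only a few lattice spacings wide. Periodic
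boundary conditions and an invertible $k$ have been assumed, which excludes walls and the
cores of dislocations. Lastly, eq.(\ref{pointwise}) bounds a residual. To conclude that an
exact unconstrained equilibrium lies close to a given solution of the model would require,
in addition, control of the soft elastic modes, and this has not been attempted here.

\end{document}
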